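\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\div}{\operatorname{div}}

\title{Non Sobolev regularity of incompressible flows through sawtooth shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Jabin's theorem that the flow of a divergence free field in $H^1(\R^2)$ may lie in no Sobolev space $W^{1,\gamma}$, $\gamma>0$. The field is explicit and is the same for all $\gamma$. It is made of piecewise linear shears of high frequency, which stretch exponentially while moving points only a bounded distance. Neither randomness nor mixing is used.
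\end{abstract}

\noindent{\bf MSC subject classifications:} 34A12, 34A36, 35Q49, 37C10.

\section{Introduction}
Let $u:\R_+\times\R^2\to\R^2$ be a bounded, divergence free velocity field. We study the regularity in $x$ of its flow
\begin{equation}
\partial_t X(t,0,x)=u(t,X(t,0,x)),\qquad X(0,0,x)=x,\label{flow}
\end{equation}
and of the solutions to the continuity equation
\begin{equation}
\partial_t\rho+\div(\rho\,u)=0,\qquad \rho(0,x)=\rho^0(x).\label{continuity}
\end{equation}
A Lipschitz field has a Lipschitz flow. Both problems remain well posed, in a suitable sense, for $u\in L^1_tW^{1,1}_x$ by DiPerna and Lions \cite{DL}, and for $u\in L^1_tBV_x$ by Ambrosio \cite{Am}. When $u\in L^1_tW^{1,p}_x$ with $p>1$, Crippa and De Lellis \cite{CD} showed that the flow keeps a logarithmic trace of regularity: on any ball $B$, the quantity
\[
\int_B\fint_{B(x,h)}\log\left(1+\frac{|X(1,0,x)-X(1,0,y)|}{h}\right)dy\,dx
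\]
stays bounded as $h\to0$. Here $\fint$ denotes an average.

Jabin \cite{Ja} proved that no power $\gamma>0$ can replace the logarithm. The purpose of this note is to give an elementary proof of his result, in the following form.

\begin{theorem}\label{main}
There is a divergence free, compactly supported velocity field $u\in L^2(\R_+,H^1(\R^2))\cap L^\infty$ for which \eqref{flow} has a unique solution for every $x$ and, for every $\gamma>0$ and every ball $B$ centered at the origin,
\begin{equation}
\lim_{h\to0}\int_B\fint_{B(x,h)}\frac{|X(1,0,x)-X(1,0,y)|^\gamma}{h^\gamma}\,dy\,dx=+\infty.\label{blowup}
\end{equation}
In particular $X(1,0,\cdot)$ does not belong to $W^{1,p}_{loc}$ for any $p>0$, nor to $BV_{loc}$.
\end{theorem}

\begin{remark}
For $p\geq1$ and for $BV$, the last assertion follows from \eqref{blowup} with $\gamma=1$ and the usual bound on difference quotients. For $p<1$ it is understood, as in \cite{Ja}, in the sense of \eqref{blowup} with $\gamma=p$. The proof also shows that the pointwise gradient of $X(1,0,\cdot)$ is in no $L^p(B)$, $p>0$.
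\end{remark}

\begin{remark}
In \cite{Ja} the field depends on $\gamma$, the limit is a $\limsup$, and the outer integral is over $\R^2$. Theorem \ref{main} implies that statement. We integrate over a ball because the flow is the identity far away, which by itself makes the integral over $\R^2$ infinite.
\end{remark}

\begin{remark}
The field belongs to $L^\infty(\R_+,W^{1,p}(\R^2))$ for all $p<\infty$.
\end{remark}

The same field destroys the regularity of a transported density.

\begin{corollary}\label{cor}
Let $u$ be the field constructed for Theorem \ref{main}. There is $\rho^0\in C_c^\infty(\R^2)$ such that the unique bounded solution to \eqref{continuity} satisfies, for every $\gamma>0$,
\[
\lim_{h\to0}\int_{\R^2}\fint_{B(x,h)}\frac{|\rho(1,x)-\rho(1,y)|^\gamma}{h^\gamma}\,dy\,dx=+\infty.
\]
\end{corollary}

Like the examples of \cite{Ja} and \cite{ACM2}, from which we take this step, ours is obtained by placing rescaled building blocks in disjoint shrinking regions. The difficulty lies in the block. It must be compactly supported, and it must stretch a substantial part of the fluid much more than polynomially in its Lipschitz constant.

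In \cite{Ja} the block is random. Twists alternate with random rotations of many small discs, and the separation of two particles is followed along a Markov chain, away from a set of bad events. Alberti, Crippa and Mazzucato \cite{ACM2} use instead the exponential mixer which they built in \cite{ACM1}. Their conclusion is stronger than ours, since the density leaves $H^s$ for every $s>0$, and it also yields one field for all $\gamma$. It does however rest on the geometric construction of that mixer; they point out themselves that mixing is more than is needed.

Two later examples avoid both randomness and mixing. Crippa, Elgindi, Iyer and Mazzucato \cite{CEIM} select sine shears on the torus which increase the $H^1$ norm of a given density, and carry them to the plane by area preserving maps onto annular tracks. Marconi \cite{Ma} gives an autonomous field whose flow is not $BV$. As stated, these results concern $\gamma\geq2$ and $\gamma\geq1$ respectively.

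Our block alternates two sawtooth shears. Such shears are well known on the torus, in the study of anomalous dissipation \cite{DEIJ,EL} and of exponential mixing \cite{MSW,ELM}. The only feature we need is their invariant cones. These are used in \cite{MSW,ELM}, and the computation is the classical ping-pong argument for two shear matrices. What we add is a way to use them in the plane at no cost. At frequency $N$, a sawtooth shear with \emph{speed at most one} stretches by a fixed factor in time $1/N$. So $N$ of them stretch by $3^N$, while no particle travels further than a unit distance. One can then simply cut off the stream function, because the particles of interest never reach the cutoff. The lower bound holds at almost every point of a disc, and there is no exceptional set to estimate.

\section{Outline of the construction and proof of Theorem \ref{main}}
\subsection{The building block}
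We write $|\xi|_\infty=\max(|\xi_1|,|\xi_2|)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The letter $C$ denotes absolute constants. The block has the following properties.

\begin{prop}\label{block}
For every integer $N\geq1$ there is a divergence free field $v_N(t,x)$, piecewise constant in time and compactly supported in $[0,1]\times B(0,3)$, with
\[
\|v_N\|_{L^\infty}\leq C,\qquad\|\nabla v_N\|_{L^\infty}\leq C\,N,
\]
whose flow $\Phi_N$ at time $1$ satisfies the following. For a.e. $x\in B(0,1)$, the map $\Phi_N$ is affine in a neighborhood of $x$, and
\begin{equation}
\det\nabla\Phi_N(x)=1,\qquad|\partial_1\Phi_N(x)|_\infty\geq3^N.\label{stretch}
\end{equation}
\end{prop}

Let $S(s)=1-4\operatorname{dist}(s,\Z)$. This function is $1$-periodic with mean zero, satisfies $|S|\leq1$, and has slope $\pm4$ outside $\frac12\Z$. For a given $N$, define the two shears
\[
w_1(x)=\big(0,\,S(Nx_1)\big),\qquad w_2(x)=\big(S(Nx_2),\,0\big).
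\]
Each $w_j$ is constant along its own trajectories, so its flow at time $1/N$ is
\[
T_j(x)=x+\frac1N\,w_j(x).
\]
We apply them in turn: set $j_k=1$ for $k$ odd and $j_k=2$ for $k$ even. The first lemma says that the resulting map stretches.

\begin{lemma}\label{lemstretch}
Let $\Psi_N=T_{j_N}\circ\dots\circ T_{j_1}$. For a.e. $x\in\R^2$, the map $\Psi_N$ is affine in a neighborhood of $x$, with $\det\nabla\Psi_N(x)=1$ and $|\partial_1\Psi_N(x)|_\infty\geq3^N$.
\end{lemma}

The second says that the shears can be localized.

\begin{lemma}\label{lemcut}
For $j=1,2$ there is a divergence free field $\tilde w_j$, compactly supported in $B(0,3)$ and equal to $w_j$ in $B(0,2)$, with $\|\tilde w_j\|_{L^\infty}\leq C$ and $\|\nabla\tilde w_j\|_{L^\infty}\leq C\,N$.
\end{lemma}

\subsection{From Lemmas \ref{lemstretch} and \ref{lemcut} to Prop. \ref{block}}
Define
\[
v_N(t,x)=\tilde w_{j_k}(x)\quad\mbox{for }\ \frac{k-1}N\leq t<\frac kN,\quad k=1,\dots,N,
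\]
and $v_N=0$ for $t\geq1$. Lemma \ref{lemcut} gives the divergence, the support and the bounds.

Take $x\in B(0,1)$ and let it follow the original shears $w_{j_1},\dots,w_{j_N}$, each for a time $1/N$. Its speed is at most $1$, so it stays in $B(0,2)$ up to time $1$. There $\tilde w_j=w_j$, so this curve is also the trajectory of $x$ under the Lipschitz field $v_N$. Hence $\Phi_N=\Psi_N$ on $B(0,1)$, and Lemma \ref{lemstretch} gives the rest.

\subsection{From Prop. \ref{block} to Theorem \ref{main}}
For $n\geq1$ let $r_n=2^{-n}$, $a_n=(10\,r_n,0)$, and
\[
E_n=B(a_n,r_n)\subset D_n=B(a_n,3r_n)\subset\{7r_n<|x|<13r_n\}.
\]
The discs $D_n$ have disjoint closures and accumulate only at the origin. Set
\begin{equation}
u(t,x)=\sum_{n\geq1}r_n\,v_{n^2}\Big(t,\frac{x-a_n}{r_n}\Big).\label{defu}
\end{equation}
The $n$-th term is supported in $D_n$ and bounded by $C\,r_n$, and its gradient is bounded by $C\,n^2$. Its $W^{1,p}$ norm is thus at most $C\,n^2\,4^{-n/p}$. So the series converges in $W^{1,p}(\R^2)$, uniformly in $t$, for every $1\leq p<\infty$. Therefore $u$ is bounded, divergence free, supported in $[0,1]\times B(0,7)$, and belongs to $L^2(\R_+,H^1(\R^2))$.

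Since $u$ vanishes near each circle $\partial D_n$, no trajectory enters or leaves $D_n$. Inside $D_n$ the field is Lipschitz, and outside these discs it is zero. Hence \eqref{flow} has a unique solution for every $x$. The flow is a measure preserving homeomorphism of each $D_n$, and the identity elsewhere. By scaling,
\[
X(1,0,a_n+r_nz)=a_n+r_n\,\Phi_{n^2}(z),\qquad z\in B(0,3).
\]
Thus for a.e. $x\in E_n$ the map $X(1,0,\cdot)$ is affine near $x$, and its gradient has an entry of modulus at least $3^{n^2}$.

If a scalar function $f$ is affine near $x$, then for all small $h$, by rotation invariance,
\begin{equation}
\fint_{B(x,h)}\frac{|f(x)-f(y)|^\gamma}{h^\gamma}\,dy=c_\gamma\,|\nabla f(x)|^\gamma,\qquad c_\gamma=\fint_{B(0,1)}|z_1|^\gamma\,dz>0.\label{affine}
\end{equation}
At a.e. $x\in E_n$, apply this to the component of $X(1,0,\cdot)$ which carries the large entry. For every $n$ large enough that $E_n\subset B$, Fatou's lemma gives
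\[
\liminf_{h\to0}\int_B\fint_{B(x,h)}\frac{|X(1,0,x)-X(1,0,y)|^\gamma}{h^\gamma}\,dy\,dx\geq c_\gamma\,|E_n|\,3^{\gamma n^2}=c_\gamma\,\pi\,4^{-n}\,3^{\gamma n^2}.
\]
Letting $n\to\infty$ proves \eqref{blowup}, and with it Theorem \ref{main}.

\subsection{Proof of Corollary \ref{cor}}
Take $\rho^0\in C_c^\infty(\R^2)$ with $\rho^0(x)=x_2$ on $B(0,7)$. As the flow is a measure preserving bijection, $\rho(t,X(t,0,x))=\rho^0(x)$ defines a bounded solution to \eqref{continuity}. It is the only one, because bounded solutions are unique for bounded divergence free fields in $L^1_tW^{1,1}_x$ \cite{DL}.

Write $F=X(1,0,\cdot)$. On $D_n$, the function $\rho(1,\cdot)$ is the second component of $F^{-1}$. For a.e. $x\in E_n$ it is therefore affine near $F(x)$. Its gradient there is the second row of $(\nabla F(x))^{-1}$, which equals $(-\partial_1F_2(x),\partial_1F_1(x))$ since the determinant is $1$. By \eqref{stretch}, $|\nabla\rho(1,\cdot)|\geq3^{n^2}$ a.e. on $F(E_n)$, a set of measure $\pi\,4^{-n}$. We conclude as above from \eqref{affine} and Fatou's lemma.

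\section{The sawtooth stretching: Proof of Lemma \ref{lemstretch}}
Let $G$ be the grid of points having a coordinate in $\frac1{2N}\Z$. Near any point outside $G$, the maps $T_1$ and $T_2$ are affine, with gradients
\[
\nabla T_1=\begin{pmatrix}1&0\\ \pm4&1\end{pmatrix},\qquad\nabla T_2=\begin{pmatrix}1&\pm4\\0&1\end{pmatrix}.
\]
The grid has measure zero, and the $T_j$ preserve Lebesgue measure by Fubini's theorem. So for a.e. $x$, none of the points $x$, $T_{j_1}(x)$, $T_{j_2}(T_{j_1}(x)),\dots,\Psi_N(x)$ lies on $G$. Then $\Psi_N$ is affine near $x$, and $\nabla\Psi_N(x)$ is an alternating product of $N$ such matrices. Its determinant is $1$.

The signs do not matter. If $|\xi_1|\geq|\xi_2|$, then $\eta=\nabla T_1\,\xi=(\xi_1,\,\xi_2\pm4\xi_1)$ satisfies
\[
|\eta_2|\geq3\,|\xi_1|\geq|\eta_1|.
\]
In other words, $\nabla T_1$ takes a vector whose first coordinate dominates to one whose second coordinate dominates, and multiplies $|\cdot|_\infty$ by at least $3$. The same holds for $\nabla T_2$ with the coordinates exchanged. Starting from $\xi=(1,0)$, after $N$ steps we get $|\partial_1\Psi_N(x)|_\infty\geq3^N$.

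\section{The cutoff: Proof of Lemma \ref{lemcut}}
Since $S$ has mean zero, its primitive $P(s)=\int_0^sS$ is $1$-periodic and $|P|\leq1$. Set
\[
\psi_1(x)=\frac1N\,P(Nx_1),\qquad\psi_2(x)=-\frac1N\,P(Nx_2),
\]
so that $w_j=\nabla^\perp\psi_j$. Fix $\chi\in C_c^\infty(B(0,3))$ with $\chi=1$ on $B(0,2)$, and let
\[
\tilde w_j=\nabla^\perp(\chi\,\psi_j)=\chi\,w_j+\psi_j\,\nabla^\perp\chi.
\]
This field is divergence free, compactly supported in $B(0,3)$, and equal to $w_j$ in $B(0,2)$. The bounds follow because $w_j$ and $\psi_j$ are bounded by $1$, with Lipschitz constants $4N$ and $1$ respectively.

\end{document}
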